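\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\ra}{\rightarrow}
\newcommand{\erem}{\hfill$\square$}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title{Invariant lattices of K3 surfaces by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group of symplectic automorphisms of a K3 surface $X$.
Garbagnati showed, for abelian $G$, that the obstruction for an invariant
class in $H^2(X,\Z)$ to come from the smooth part of $X/G$ lies in
$H^3(G,\Z)$, and that it is non-trivial on Kummer surfaces. Whitcher showed,
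for all $G$, that every element of $H^3(G,\Z)$ is such an obstruction. We give
a short proof of these results from the definition of group homology, with no
spectral sequence and no explicit lattice: the invariant lattice is the dual
of the image of the push-forward. We then recover the lattices of the Kummer
examples by a single computation.
\end{abstract}

\maketitle

\section{Introduction}
If a finite group $G$ acts symplectically on a K3 surface $X$, the minimal
resolution $Y$ of $X/G$ is a second K3 surface. The two are related by an
unramified cover $\theta:X'\ra Y'$ between open subsets. For abelian $G$,
Nikulin \cite{Nikulin} used this cover to obtain the discriminant of
$H^2(X,\Z)^G$ from the exceptional curves on $Y$. His computation requires the
pull-back $\theta^*:H^2(Y',\Z)\ra H^2(X',\Z)^G$ to be surjective, and for
non-cyclic groups its outcome disagrees with the lattices found by Garbagnati
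and Sarti \cite{GS}. The reason is the exact sequence
$$0\ra H^2(G,\Z)\ra H^2(Y',\Z)\xrightarrow{\ \theta^*\ }H^2(X',\Z)^G\ra
H^3(G,\Z)\ra 0.$$

Garbagnati \cite{Garbagnati} obtained this sequence for abelian groups,
without the final zero, from the spectral sequence of the cover. She deduced
that $\theta^*$ is surjective for cyclic groups. By computing the lattices on
Kummer surfaces, one group at a time, she showed that its image has index $2$,
$2^3$, $2^6$ for $G=(\Z/2\Z)^2$, $(\Z/2\Z)^3$, $(\Z/2\Z)^4$. The complete
sequence, for every finite $G$, is due to Whitcher
\cite[Theorem 2.1]{Whitcher}, whose proof is the simplest earlier one that we
know. She quotes from Cartan and Eilenberg \cite{CE} the exact sequence of low
degree terms of the same spectral sequence, which continues with
$H^3(Y',\Z)$. She then computes this group by a Mayer--Vietoris argument with
the links of the singularities, and finds that it has no torsion. For the
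classification of the actions on $H^2(X,\Z)$, which we do not use, see
Hashimoto \cite{Hashimoto}.

The purpose of this note is to give a more elementary proof. We look at the
push-forward $\theta_*$ on $2$-cycles. Its target is the lattice $P_G$
orthogonal to the exceptional curves, and its image is a sublattice $Q_G$. The
quotient $P_G/Q_G$ is $H_2(G,\Z)$, directly from the definition of this group.
The invariant classes on $X$ are the linear forms on $Q_G$, and the classes in
the image of $\theta^*$ are those which extend to $P_G$. Thus the kernel and
the cokernel of $\theta^*$ are found together, and neither the spectral
sequence, nor its sequence of low degree terms, nor the group $H^3(Y',\Z)$ is
needed.

The ingredients are classical. The description of $H_2(G,\Z)$ is Hopf's
theorem \cite{Hopf}; its standard proof \cite[II.5]{Brown} takes a few lines
and is included. The freeness of $H_2(Y',\Z)$, which we get from its inclusion
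in $H_2(Y,\Z)$, is the homological counterpart of Whitcher's observation on
$H^3(Y',\Z)$. The push-forward has been studied for particular groups, for
instance by Morrison \cite{Morrison} for involutions and by Piroddi
\cite{Piroddi} for automorphisms of order four. Our contribution is only the
derivation of the sequence by dualizing $Q_G\subset P_G$, and the resulting
treatment of the examples.

\textit{Section \ref{sec:construction}} fixes the notation. The sequence is
proved in \textit{Section \ref{sec:duality}}, together with its consequences
for abelian groups and for discriminants. In \textit{Section \ref{sec:kummer}}
we apply it to Kummer surfaces, where we find generators of the image and of
the cokernel of $\theta^*$.

\section{The quotient surface}\label{sec:construction}
Homology and cohomology have coefficients in $\Z$ unless otherwise indicated.
For a lattice $L$ we put $L^\vee=\Hom(L,\Z)$, we write $d(L)$ for the absolute
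value of the discriminant, and $L(n)$ for $L$ with the form multiplied by $n$.
The hyperbolic plane is denoted by $U$. A K3 surface is simply connected, and
its second homology is a unimodular lattice of rank $22$, which we identify
with its second cohomology by Poincar\'e duality.

Let $X$ be a K3 surface and let $G$ be a finite group of \textbf{symplectic}
automorphisms of $X$, that is, of automorphisms preserving a non-zero
holomorphic $2$-form. We do not assume that $G$ is abelian. The starting point
is the following standard fact \cite{Nikulin,Xiao}: only finitely many points
of $X$ have a non-trivial stabilizer, their images in $X/G$ are singularities
of type $ADE$, and the minimal resolution $Y$ of $X/G$ is a K3 surface.

\begin{defi}
Let $M_1,\ldots,M_m$ be the exceptional curves on $Y$, let $E$ be their union
and let $Y'=Y\setminus E$. Let $X'\subset X$ be the open set on which $G$ acts
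freely. We denote by $\theta:X'\ra X'/G=Y'$ the covering map.
\end{defi}

\begin{defi}
Let $R_G\subset H_2(Y)$ be the negative definite lattice spanned by the curves
$M_j$. We denote by $M_G$ its primitive closure and by $P_G$ its orthogonal
complement.
\end{defi}

\begin{lemma}\label{lem:open}
The inclusions $X'\subset X$ and $Y'\subset Y$ induce isomorphisms
$$H_i(X')\simeq H_i(X)\quad(i\leq2),\qquad H_2(Y')\simeq P_G.$$
\end{lemma}
\begin{proof}
If $T$ is a compact subpolyhedron of a closed oriented $4$-manifold $S$, then
$H_i(S,S\setminus T)\simeq H^{4-i}(T)$ by Poincar\'e--Lefschetz duality
\cite[Section 3.3]{Hatcher}. Hence $H_i(X,X')=0$ for $i\leq3$, which gives the
first statement. The sequence of the pair $(Y,Y')$ reads
$$H^1(E)\ra H_2(Y')\ra H_2(Y)\ra H^2(E)=\Z^m.$$
The connected components of $E$ are trees of $2$-spheres, so $H^1(E)=0$. The
last map takes the intersection numbers with the curves $M_j$, so its kernel
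is $P_G$.
\end{proof}

In particular $X'$ is connected, $H_1(X')=0$, and
$H^2(X')=H_2(X')^\vee=H^2(X)$.

\section{Duality and the map $\theta^*:H^2(Y',\Z)\ra H^2(X',\Z)^G$}
\label{sec:duality}
We study $\theta^*$ through the lattice
$$Q_G=\theta_*H_2(X')\subset H_2(Y')=P_G.$$
Recall that the homology of $G$ is defined by taking any free
$\Z[G]$-resolution of $\Z$ and applying $\Z\otimes_{\Z[G]}-$. Since $G$ is
finite, $H_i(G)$ is finite for $i>0$ \cite[III.10]{Brown}. By universal
coefficients we therefore have
\begin{equation}\label{eq:ext}
H^{i+1}(G)=\Ext(H_i(G),\Z)\qquad(i>0),
\end{equation}
and this group is non-canonically isomorphic to $H_i(G)$.

\begin{theorem}[Garbagnati, Whitcher]\label{thm:main}
For every finite group $G$ of symplectic automorphisms of a K3 surface $X$
there is an exact sequence
\begin{equation}\label{eq:main}
0\ra H^2(G)\ra H^2(Y')\xrightarrow{\ \theta^*\ }H^2(X')^G\ra H^3(G)\ra0.
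\end{equation}
\end{theorem}
\begin{proof}
Let $C_\bullet$ and $\bar C_\bullet$ be the singular chain complexes of $X'$
and $Y'$, and let $Z$ and $\bar Z$ be their groups of $2$-cycles. The lifts of
a singular simplex of $Y'$ are permuted simply transitively by $G$. So each
$C_i$ is a free $\Z[G]$-module and $\bar C_i=\Z\otimes_{\Z[G]}C_i$. Sending a
simplex to the sum of its lifts defines a chain map
$\tau:\bar C_\bullet\ra C_\bullet$, the transfer, with
$\tau\theta_*=\sum_{g\in G}g_*$ and $\theta_*\tau=|G|$.

\smallskip\noindent
\textbf{Computation of $P_G/Q_G$.} Choose a free $\Z[G]$-module $F$ mapping
onto $Z$. As $X'$ is connected and $H_1(X')=0$, the sequence
$F\ra C_2\ra C_1\ra C_0\ra\Z\ra0$ is the beginning of a free resolution.
Hence $H_1(G)$ and $H_2(G)$ are computed by the complex
$$\Z\otimes_{\Z[G]}F\ra\bar C_2\ra\bar C_1\ra\bar C_0.$$
The image of the first map is $\theta_*Z$, which contains the boundaries
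$\partial\bar C_3=\theta_*\partial C_3$. Thus
\begin{equation}\label{eq:hopf}
H_1(G)=H_1(Y'),\qquad H_2(G)=\bar Z/\theta_*Z=P_G/Q_G.
\end{equation}

\smallskip\noindent
\textbf{Computation of $Q_G^\vee$.} A linear form $x$ on $H_2(X')$ which
factors through $\theta_*:H_2(X')\ra Q_G$ is invariant, because
$\theta\circ g=\theta$. Conversely, if $x$ is invariant and $\theta_*z=0$,
then $|G|\,x(z)=x(\tau\theta_*z)=0$, so $x$ factors through $Q_G$. Thus
\begin{equation}\label{eq:dual}
H^2(X')^G=Q_G^\vee.
\end{equation}

\smallskip\noindent
\textbf{Computation of $\theta^*$.} Under \eqref{eq:dual}, the map $\theta^*$
is the evaluation $H^2(Y')\ra P_G^\vee$ followed by the restriction
$P_G^\vee\ra Q_G^\vee$. By \eqref{eq:hopf} these two maps fit into exact
sequences
\begin{gather*}
0\ra\Ext(H_1(G),\Z)\ra H^2(Y')\ra P_G^\vee\ra0,\\
0\ra P_G^\vee\ra Q_G^\vee\ra\Ext(H_2(G),\Z)\ra0.
\end{gather*}
The first is the universal coefficient sequence of $Y'$. The second is the
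dual of $0\ra Q_G\ra P_G\ra H_2(G)\ra0$, in which $P_G$ is free and $H_2(G)$
is finite. Joining them at $P_G^\vee$ and using \eqref{eq:ext} gives
\eqref{eq:main}.
\end{proof}

The sequence of \cite[Section 3]{Garbagnati} is \eqref{eq:main} without the
surjectivity onto $H^3(G)$. For abelian groups the outer terms are as follows.

\begin{prop}\label{prop:abelian}
Let $G=\Z/n_1\Z\times\cdots\times\Z/n_r\Z$ be a group of symplectic
automorphisms of $X$. Then there is an exact sequence
$$0\ra G\ra H^2(Y')\xrightarrow{\ \theta^*\ }H^2(X')^G\ra V_G\ra0,\qquad
V_G=\bigoplus_{i<j}\Z/\gcd(n_i,n_j)\Z.$$
In particular $\theta^*$ is surjective if and only if $G$ is cyclic. For
$G=(\Z/2\Z)^r$ with $r=2,3,4$ its cokernel is $\Z/2\Z$, $(\Z/2\Z)^3$,
$(\Z/2\Z)^6$ respectively.
\end{prop}
\begin{proof}
An abelian group is its own first homology group, and the second homology of a
cyclic group vanishes \cite[II.3]{Brown}. For abelian $G_1$, $G_2$ the
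K\"unneth formula gives
$H_2(G_1\times G_2)\simeq H_2(G_1)\oplus H_2(G_2)\oplus(G_1\otimes G_2)$. By
induction $H_2(G)\simeq V_G$, and we apply \eqref{eq:ext} and
\eqref{eq:main}. Finally, $V_G=0$ exactly when the $n_i$ are pairwise coprime.
\end{proof}

\begin{rem}\label{rem:restriction}
By duality, the cohomology sequence of $(Y,Y')$ reads
$$H_2(E)\ra H^2(Y)\ra H^2(Y')\ra H_1(E)=0.$$
So $H^2(Y')=H^2(Y)/R_G$. Its torsion subgroup is $M_G/R_G$, and by
\eqref{eq:main} it is also $H^2(G)$, whose order is that of the abelianization
$G^{ab}=H_1(G)$ (cf.\ \cite[Lemma 2]{Xiao}). With these substitutions
\eqref{eq:main} takes the form stated in \cite{Whitcher}. We keep the name
$\theta^*$ for the induced maps on $H^2(Y)$ and on $P_G^\vee$. They agree on
$P_G$ and have the same image $\theta^*(P_G^\vee)$, and the second one is
injective.\erem
\end{rem}

The identification \eqref{eq:dual} also gives the corrected form of Nikulin's
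formula for the discriminant (cf.\ \cite[Section 2]{Whitcher}).

\begin{prop}\label{prop:disc}
There are isometries $\theta^*(P_G^\vee)\simeq P_G^\vee(|G|)$ and
$H^2(X)^G\simeq Q_G^\vee(|G|)$. Moreover
$$d\big(H^2(X)^G\big)=\frac{|G|^{22-m}\,|G^{ab}|^2}{d(R_G)\,|H_2(G)|^2}.$$
\end{prop}
\begin{proof}
For $p\in P_G=H_2(Y')$ and $z\in H_2(X')$ the projection formula gives
$(\tau p,z)=(p,\theta_*z)$. Hence $\theta^*p=\tau p$, and
$(\theta^*p,\theta^*p')=(p,\theta_*\tau p')=|G|(p,p')$ for $p'\in P_G$. The
isometries follow, because $P_G$ has finite index in $P_G^\vee$ and in
$Q_G^\vee$. The lattice $Q_G$ has rank $22-m$, and
$d(Q_G)=|H_2(G)|^2d(P_G)$ by \eqref{eq:hopf}. Finally
$d(P_G)=d(M_G)=d(R_G)/|G^{ab}|^2$, by the unimodularity of $H_2(Y)$ and Remark
\ref{rem:restriction}.
\end{proof}

\section{Translations on $Km(A)$}\label{sec:kummer}
The examples of \cite[Section 4]{Garbagnati} are actions of $(\Z/2\Z)^r$ on
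Kummer surfaces. Proposition \ref{prop:abelian} already gives the cokernel of
$\theta^*$ for these actions. It remains to find generators of the lattices,
which we do for all $r$ at once. We follow the notation of \cite{Garbagnati}.

\subsection{Classes on a Kummer surface}
Let $A=(\R/\Z)^4$ be an Abelian surface with real coordinates
$x_1,\ldots,x_4$, and let $\iota=-1$. The \textbf{Kummer surface} $Km(A)$ is
the minimal resolution of $A/\iota$. It is a K3 surface with one exceptional
curve $K_a$ for each $a\in A[2]=(\Z/2\Z)^4$. For $S\subset A[2]$ put
$\bar K_S=\frac12\sum_{a\in S}K_a$, and put $\hat K=\bar K_{A[2]}$. Let
$\alpha_1,\ldots,\alpha_4$ be the standard basis of $A[2]$ and let
$V_{h,k}=\langle\alpha_h,\alpha_k\rangle$. Whenever a pair $i<j$ is given,
$h<k$ denotes the complementary pair in $\{1,2,3,4\}$.

Let $\omega_{i,j}$ be the pull-back to $Km(A)$ of the class
$2\,dx_i\wedge dx_j$ in $H^2(A,\Q)=H^2(A/\iota,\Q)$. We use the classical
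description of the cohomology of $Km(A)$.

\begin{prop}[{\cite[VIII.5]{BPV}, \cite[Appendix to Section 5]{PS}}]
\label{prop:classical}
The classes $\omega_{i,j}$ are integral and orthogonal to the curves $K_a$.
One has $(\omega_{i,j},\omega_{h,k})=\pm2$, and their other products are zero.
The lattice $H^2(Km(A))$ is generated by the curves $K_a$, the classes
$\bar K_W$ with $W\subset A[2]$ an affine hyperplane, and the six classes
$\omega_{i,j}/2+\bar K_{V_{h,k}}$.
\end{prop}

\subsection{The quotient by a group of translations}
Let $G\subset A[2]$ be a subgroup of order $2^r$, $1\leq r\leq4$. Since
$SL_4(\Z)$ maps onto $GL_4(\Z/2\Z)$, we can choose the coordinates so that
$G=\langle\alpha_1,\ldots,\alpha_r\rangle$. Let $q:A\ra B=A/G$ be the quotient
map. On $B$ we take the coordinates $e_ix_i$, where $e_i=2$ for $i\leq r$ and
$e_i=1$ for $i>r$. Classes on $Km(B)$ are marked with a prime.

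The translations in $G$ commute with $\iota$ and preserve the holomorphic
$2$-form. So $G$ acts symplectically on $X=Km(A)$, and it permutes the curves
$K_a$ freely. The map $X/G\ra B/\iota$ resolves the nodes corresponding to
$q(A[2])$ and is an isomorphism elsewhere. Hence $Y=Km(B)$, and the curves
$M_j$ are the $16-2^{4-r}$ curves $K'_b$ with $b\notin q(A[2])$. As $\theta$
is unramified and is induced by $q$, we have
\begin{equation}\label{eq:pullback}
\theta^*K'_b=\sum_{a\in A[2],\ q(a)=b}K_a,\qquad
\theta^*\omega'_{i,j}=e_ie_j\,\omega_{i,j}.
\end{equation}

\subsection{The groups $G=(\Z/2\Z)^r$}
Let $N_G$ be the lattice generated by $\hat K$, the orbit sums
$2\bar K_{a+G}$, and the classes $\bar K_W$ with $W$ an affine hyperplane
stable under translation by $G$.

\begin{prop}\label{prop:kummer}
The lattice $\theta^*(P_G^\vee)$ is generated by $N_G$ and the six classes
$$2\omega_{i,j}\ \ (i<j\leq r),\qquad\omega_{i,j}\ \ (i\leq r<j),\qquad
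\omega_{i,j}/2+\bar K_{V_{h,k}}\ \ (r<i<j).$$
The classes $\omega_{i,j}$ with $i<j\leq r$ form a basis over $\Z/2\Z$ of the
cokernel of $\theta^*$. Thus generators of $H^2(X)^G$ are obtained by replacing
$2\omega_{i,j}$ with $\omega_{i,j}$ in the list.
\end{prop}
\begin{proof}
\textbf{The lattice $\theta^*(P_G^\vee)$.} By Remark \ref{rem:restriction} it
suffices to apply \eqref{eq:pullback} to the generators of $H^2(Km(B))$ given
by Proposition \ref{prop:classical}. The map $q:A[2]\ra B[2]$ replaces the
first $r$ coordinates by zero. So the images of the generators of the first
two kinds span $N_G$, and the images of the last six are
$$\tfrac12e_ie_j\,\omega_{i,j}+\bar K_{V_{h,k}+G}.$$
If $i\leq r$, then $V_{h,k}+G$ has codimension at most one, so the second
summand lies in $N_G$ and can be dropped. If $i>r$, then $G\subset V_{h,k}$.
This gives the list.

\smallskip\noindent
\textbf{The lattice $H^2(X)^G$.} The classes $\omega_{i,j}$ are invariant, by
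\eqref{eq:pullback}. Suppose that
$\sum_{i<j\leq r}c_{i,j}\omega_{i,j}=\theta^*\varphi$ with $c_{i,j}\in\Z$ and
$\varphi\in P_G^\vee$. All six classes $\omega'_{i,j}$ lie in $P_G$, and
$\theta^*$ is injective on $P_G^\vee$, so
$\varphi=\frac14\sum c_{i,j}\omega'_{i,j}$. Then
$(\varphi,\omega'_{h,k})=\pm c_{i,j}/2$ is an integer, and every $c_{i,j}$ is
even. We have found $\binom r2$ independent elements of the cokernel. By
Proposition \ref{prop:abelian} the cokernel is $(\Z/2\Z)^{\binom r2}$, so they
form a basis.
\end{proof}

\begin{rem}
For $r=4$ we have $N_G=\Z\hat K$, and the inclusion
$\theta^*(P_G^\vee)\subset H^2(X)^G$ is
$$\langle-8\rangle\oplus U(8)^{\oplus3}\subset
\langle-8\rangle\oplus U(2)^{\oplus3}.$$
For $r=3$ a basis of $N_G$ is $\bar K_G$, $\hat K-\bar K_G$, and the inclusion
is
$$\langle-4\rangle^{\oplus2}\oplus U(4)^{\oplus3}\subset
\langle-4\rangle^{\oplus2}\oplus U(2)^{\oplus3}.$$
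For $r=2$ a basis of $N_G$ consists of $2\bar K_G$ and the classes $\bar K_W$
of the three hyperplanes containing $G$, and the cokernel is generated by
$\omega_{1,2}$. These are the lattices of \cite[Section 4]{Garbagnati}. For
$r=1$ the two lattices coincide. They contain the three classes
$\omega_{i,j}/2+\bar K_{V_{h,k}}$ with $1<i<j$, which should be added to the
generators listed there for this case.\erem
\end{rem}

\begin{rem}
Seven non-cyclic abelian groups act symplectically on K3 surfaces. Taking the
singularities of $X/G$ from \cite{Nikulin} or \cite[Table 2]{Xiao},
Propositions \ref{prop:abelian} and \ref{prop:disc} give the following values.
$$\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c}
G&\mbox{singularities}&V_G&d(H^2(X)^G)\\
\hline
(\Z/2\Z)^2&12A_1&\Z/2\Z&2^{10}\\
(\Z/2\Z)^3&14A_1&(\Z/2\Z)^3&2^{10}\\
(\Z/2\Z)^4&15A_1&(\Z/2\Z)^6&2^9\\
(\Z/3\Z)^2&8A_2&\Z/3\Z&3^6\\
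\Z/2\Z\times\Z/4\Z&4A_3+4A_1&\Z/2\Z&2^{10}\\
(\Z/4\Z)^2&6A_3&\Z/4\Z&2^8\\
\Z/2\Z\times\Z/6\Z&3A_5+3A_1&\Z/2\Z&2^4\,3^3
\end{array}$$
In \cite[Proposition 3.4]{Garbagnati} the group $V_G\simeq H^3(G)$ is printed
as $\Z/4\Z$ for $\Z/2\Z\times\Z/4\Z$ and as $\Z/6\Z$ for $\Z/2\Z\times\Z/6\Z$.
Both entries should read $\Z/2\Z$, since $\gcd(2,4)=\gcd(2,6)=2$.\erem
\end{rem}

\end{document}
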